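\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Expect}[1]{\operatorname{\mathbb{E}}\left[#1\right]}
\newcommand{\Prob}[1]{\operatorname{\mathbb{P}}\left[#1\right]}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tX}{\widetilde{\mathbf{X}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\btZ}{\overline{\widetilde{Z}}}
\DeclareMathOperator{\Drift}{Drift}
\DeclareMathOperator{\sgn}{sgn}

\title{Coupling Polynomial Stratonovich Integrals:\\ an obstruction in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

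\begin{document}
\maketitle

\begin{abstract}
The main theorem of Banerjee and Kendall (2018) asserts that, for every $n$, planar Brownian
motion together with the integrals $\int W_1^aW_2^b\circ\d W_2$, $a+b\le n$, admits a successful
Markovian coupling whose coupling time has a power law tail. We show that this theorem is false.
For all large $n$, and under every immersion coupling, two copies started at distinct points
almost surely never meet. This also disproves a conjecture of Kendall (2007). We give short proofs
of two parts of the assertion that survive: a successful immersion coupling with a power law tail
exists when $n\le2$, and such a coupling exists for every $n$ if it need not be immersed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{coupling} realizes two copies $X$, $\widetilde X$ of a Markov process on one probability
space. It is an \emph{immersion} (or co-adapted) coupling if each copy keeps its transition law
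when conditioned on the joint past. \emph{Markovian} couplings are the immersion couplings for
which the pair is itself Markov. A coupling is \emph{successful} if the \emph{coupling time} $T$,
after which the copies agree for ever, is almost surely finite. The probability $\Prob{T>t}$ bounds
the total variation distance between the two laws at time $t$. Maximal couplings attain this bound
\cite{SS}, but they need not be immersed.

Ben Arous, Cranston and Kendall \cite{BCK} found successful immersion couplings for Brownian motion
with its time integral, and for planar Brownian motion with its stochastic area. Kendall and Price
\cite{KP} treated any finite number of iterated time integrals, and showed that one cannot couple
all of them at once. Kendall \cite{K07} coupled all the stochastic areas in any dimension, and
conjectured that any finite family of iterated path and time integrals can be coupled in this way,
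given compatible initial conditions. Immersion is known to be a real restriction even on the
Heisenberg group \cite{BGM,BJ}; for couplings that dispense with it see \cite{ABBF,BGM}.

This article concerns the diffusion
\[
\X\quad=\quad\bigl(W_1,\;W_2,\;I_{(a,b)}:\ a\ge1,\ b\ge0,\ a+b\le n\bigr),
\qquad \d I_{(a,b)}\;=\;W_1^aW_2^b\circ\d W_2\,,
\]
where $W=(W_1,W_2)$ is a planar Brownian motion and all initial values are arbitrary. The main
theorem of Banerjee and Kendall \cite[Theorem 10]{BK} states that, for every $n$ and any two
starting points, there is a successful Markovian coupling of $\X$ and $\tX$, with
\begin{equation}\label{eq:tail}
\sup\bigl\{\Prob{T>t}\;:\;|\X(0)|\le1,\ |\tX(0)|\le1\bigr\}\quad\le\quad Ct^{-\gamma}
\qquad\text{for }t\ge1
\end{equation}
and some $C,\gamma>0$. Our aim was to give a simpler proof of that statement. This cannot be done,
because the statement is false.

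\begin{thm}\label{thm:main}
There is an $n_0$ with the following property. If $n\ge n_0$ and $\X(0)\ne\tX(0)$, then under every
immersion coupling, and in particular under every Markovian coupling,
\[
\Prob{\X(t)=\tX(t)\text{ for some }t\ge0}\quad=\quad0\,.
\]
\end{thm}

Remark \ref{rem:gap} identifies a step at which the argument of \cite{BK} fails. That step is
already needed for $n=2$, so we also prove the following from scratch.

\begin{thm}\label{thm:positive}
\begin{itemize}
\item[(i)] If $n\le2$, then from any two starting points there is a successful immersion coupling,
and these couplings satisfy \eqref{eq:tail} for some $\gamma>0$.
\item[(ii)] For every $n$ and any two starting points there is a successful coupling, not required
to be immersed, and these couplings satisfy \eqref{eq:tail} with $\gamma=1/2$.
\end{itemize}
\end{thm}

The coupling in (i), like those constructed in \cite{BK}, switches between reflection and
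synchronous phases at stopping times. We claim the Markov property for it only after the current
phase and its parameters have been adjoined to the state. We do not decide the cases $3\le n<n_0$.

The reason for Theorem \ref{thm:main} is as follows. Put $Z=W_1+\ii W_2$. Certain complex
combinations $u_j$ of the differences of the integrals satisfy $\d u_j= ju_{j-1}\d Z$, up to errors
of order $|Z-\tZ|^{j-1}$, whatever the coupling. Thus $u_n$ is nearly a conformal martingale, and
conformal martingales do not hit zero \cite{GS}. The errors matter when the Brownian motions are
far apart, but in that case their motion tends to make the $u_j$ larger. We combine these two
effects in a logarithmic potential which cannot reach $-\infty$.

Several ingredients have precedents. The $u_j$ are higher-order analogues of the invariant
difference of areas in \cite{BCK,K07}. The reduction to orthogonal controls is from \cite{K07},
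where a logarithmic submartingale is also used to rule out a restricted class of couplings. The use
of rescaled cycles in Theorem \ref{thm:positive}(i) follows \cite{BCK,KP,BK}. No result of
\cite{BK} is used.

\section{Technical preliminaries}\label{sec:TP}

Under an immersion coupling, $W$ and $\tW$ are Brownian motions in a common filtration. Hence
$\d W_a\d\tW_b=J_{ab}\d t$, where the matrix $J$ has operator norm at most $1$, and so lies in the
convex hull of the orthogonal group $O(2)$. Write
\[
\delta\;=\;Z-\tZ\,,\qquad \d Z\d\btZ\;=\;2\alpha\d t\,,\qquad \d Z\d\tZ\;=\;2\beta\d t\,.
\]
Then $\alpha$ and $\beta$ are linear in $J$ and have modulus at most $1$. If $J$ is a rotation then
$\beta=0$. If $J$ is a reflection then $\alpha=0$ and $|\beta|=1$. Recall also that $(\d Z)^2=0$ and
$\d Z\d\bZ=2\d t$. The \emph{drift} and \emph{volatility} of a real It\^o process mean its
$\d t$-coefficient and the square root of the rate of its quadratic variation.

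With the convention $I_{(0,b)}=W_2^{b+1}/(b+1)$, set
\[
\Xi_j\quad=\quad\frac{Z^{j+1}}{j+1}-2\ii\sum_{b=0}^j\binom jb\ii^b\,I_{(j-b,b)}\,,
\qquad 0\le j\le n\,.
\]
This is a function of $\X$, with $\Xi_0=\bZ$ and $\d\Xi_j=Z^j\circ\d\bZ$. Define a linear
functional $\Lambda=\Lambda_t$ on the complex polynomials in $z$ of degree at most $n$ by
$\Lambda(z^j)=\Xi_j-\widetilde\Xi_j$. For each fixed such polynomial $f$,
\begin{equation}\label{eq:Lambda}
\d\Lambda(f)\quad=\quad f(Z)\circ\d\bZ-f(\tZ)\circ\d\btZ\,,\qquad\qquad
\Lambda(1)\;=\;\overline\delta\,.
\end{equation}
The \emph{moments} of the discrepancy are
\[
u_j\quad=\quad\Lambda\bigl((Z-z)^j\bigr)\,,\qquad 0\le j\le n\,.
\]
If $\X=\tX$, then $\delta$ and all the $u_j$ vanish.

Section \ref{sec:potential} uses nothing about $\Lambda$ except \eqref{eq:Lambda}. These relations
are preserved by a similarity $z\mapsto z_0+cz$ of the plane, provided that times are multiplied by
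$|c|^2$ and $\Lambda(f)$ is replaced by $\overline c\,\Lambda(f(z_0+cz))$. The effect of this
\emph{scaling} is
\begin{equation}\label{eq:scaling}
\delta\mapsto c\,\delta\,,\qquad u_j\mapsto\overline c\,c^j u_j\,.
\end{equation}

\begin{lem}\label{lem:ito}
\begin{itemize}
\item[(i)] For $1\le j\le n$,
\[
\d u_j\quad=\quad j\,u_{j-1}\d Z-\delta^j\d\btZ+b_j\d t\,,
\]
where $b_1=2(1-\alpha)$ and $b_j=j(1-2\alpha)\delta^{j-1}$ for $j\ge2$.
\item[(ii)] Let $g$ be a polynomial in $(Z,\tZ,z)$, of degree at most $n$ in $z$, which is
divisible by $(Z-z)^2(\tZ-z)^2$. Then
\[
\d\Lambda(g)\quad=\quad\Lambda(\partial_Zg)\d Z+\Lambda(\partial_{\tZ}g)\d\tZ
+2\beta\,\Lambda(\partial_Z\partial_{\tZ}g)\d t\,.
\]
\item[(iii)] While $\delta\ne0$, the process $\log|\delta|$ has drift $2\Re(\beta/\delta^2)$ and
squared volatility $2(1-\Re\alpha)/|\delta|^2-2\Re(\beta/\delta^2)$.
\end{itemize}
\end{lem}

\begin{proof}
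If $f$ depends polynomially on $Z$ and $\tZ$, then the Stratonovich product rule adds the terms
$\Lambda(\partial_Zf)\circ\d Z+\Lambda(\partial_{\tZ}f)\circ\d\tZ$ to \eqref{eq:Lambda}. This gives
$\d u_j=ju_{j-1}\circ\d Z-\delta^j\circ\d\btZ$, whose It\^o correction is
$\frac j2\d u_{j-1}\d Z-\frac12\d(\delta^j)\d\btZ=b_j\d t$.

In (ii), the polynomials $g$, $\partial_Zg$ and $\partial_{\tZ}g$ all vanish at $z=Z$ and at
$z=\tZ$. For each of them, therefore, only the two added terms remain. The It\^o correction for
$\Lambda(g)$ is then $\Lambda(\partial_Z\partial_{\tZ}g)\d Z\d\tZ$.

Part (iii) is It\^o's formula for $\Re\log\delta$, with $(\d\delta)^2=-4\beta\d t$ and
$\d\delta\d\overline\delta=4(1-\Re\alpha)\d t$.
\end{proof}

The second lemma concerns a single Brownian motion. It says that an integral of high degree retains
a trace of where the path has been.

\begin{lem}\label{lem:trace}
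Let $Y$ be a complex Brownian motion with a fixed starting point, let $t>0$, and put
$N_n=\int_0^tY^n\circ\d\overline Y$. Let $E$ be an event determined by $Y(t/2)$ and $Y(t)$, on
which $|Y(t/2)|\ge1$. Then
\[
\liminf_{n\to\infty}\;\inf_{c\in\mathbb C}\;
\Prob{E\text{ and }|N_n-c|\ge n^{-4}|Y(t/2)|^{n-1}}\quad\ge\quad\tfrac12\Prob{E}\,.
\]
\end{lem}

\begin{proof}
Put $h=n^{-4}$, and suppose that $h<t/2$. For $0\le s\le1$ let
\[
B(s)\;=\;h^{-1/2}\bigl(Y(t/2+hs)-Y(t/2)\bigr)\,,\qquad B^*(s)\;=\;B(1)-B(1-s)\,.
\]
Replacing $B$ by $B^*$ gives a path $Y^*$ which has the same law as $Y$ and agrees with it outside
$(t/2,t/2+h)$. Let $N_n^*$ be its integral. The binomial theorem gives
\[
N_n-N_n^*\;=\;\sum_{j=1}^n\binom nj Y(t/2)^{n-j}h^{(j+1)/2}\xi_j\,,\qquad
\xi_j\;=\;\int_0^1B^j\circ\d\overline B-\int_0^1(B^*)^j\circ\d\overline{B^*}\,.
\]
Passing from $B$ to $B^*$ reverses the sign of the stochastic area. Hence
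$\xi_1=-2\ii\int_0^1(B_1\d B_2-B_2\d B_1)$, which is almost surely non-zero and whose law does not
depend on $n$. The It\^o form of the integrals, with $\Expect{|B(1)|^{2j}}=2^jj!$, gives
$\Expect{|\xi_j|}\le C^jj!$. So, on $E$,
\[
|N_n-N_n^*|\quad\ge\quad n^{-3}|Y(t/2)|^{n-1}\bigl(|\xi_1|-\zeta_n\bigr)\,,
\]
where $\zeta_n\ge0$ and $\Expect{\zeta_n}\le\sum_{j\ge2}C^jn^{1-j}=O(1/n)$.

Thus $|N_n-N_n^*|\ge2n^{-4}|Y(t/2)|^{n-1}$ on $E$, outside an event of probability $o(1)$. In that
case at least one of $N_n$, $N_n^*$ is at distance at least $n^{-4}|Y(t/2)|^{n-1}$ from $c$. The
two possibilities are equally probable, since $Y$ and $Y^*$ have the same law and determine the
same event $E$.
\end{proof}

\section{A potential for the discrepancy}\label{sec:potential}

Let $q\in(0,1)$ be a constant, to be chosen in Lemma \ref{lem:block} independently of $n$.
Throughout this section $n$ is large, depending on $q$. Constants $C$, and those implicit in
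$O(\cdot)$, are absolute.

Introduce the weights $w_j=n^{-11}(j+1)e^{j^2/n^2}$, and put $y_j=w_ju_j$. Lemma
\ref{lem:ito}(i) becomes
\begin{equation}\label{eq:y}
\d y_j\quad=\quad(j+1)c_j\,y_{j-1}\d Z-w_j\delta^j\d\btZ+w_jb_j\d t\,,
\qquad c_j=e^{(2j-1)/n^2}\,.
\end{equation}
The weights serve two purposes: they are small, and they make $c_j$ strictly increasing. Measure
the size of the discrepancy by
\[
\rho\;=\;\max_{0\le j\le n}R_j\,,\qquad\text{where}\quad R_0=|\delta|/q\quad\text{and}\quad
R_j=|y_j|^{1/(j+1)}\ \text{ for }j\ge1\,.
\]

The top moment needs a small correction. With $x=Z-z$, let
\[
g\;=\;x^n-(n-2)\delta^{n-3}x^3+(n-3)\delta^{n-2}x^2\,,\qquad H\;=\;w_n\Lambda(g)\,,\qquad
S\;=\;|H|^{1/(n+1)}\,.
\]
The polynomial $g$ has double zeros at $x=0$ and at $x=\delta$. Since $x-\delta=\tZ-z$, Lemma
\ref{lem:ito}(ii) applies to it.

Put $p=n/2$. The \emph{potential} is $V=\max_{0\le j\le n}V_j$, where
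\begin{align*}
V_0\quad&=\quad\log R_0\,,\\
V_j\quad&=\quad\log R_j+n^{-4}\log\bigl(1+(R_{j+1}/R_j)^{2j+4}\bigr)\qquad\text{for }1\le j<n\,,\\
V_n\quad&=\quad p^{-1}\log\bigl(S^p+|\delta|^p\bigr)\,.
\end{align*}
For $j<n$ we take $V_j=-\infty$ when $R_j=0$. Each $e^{V_j}$ is then a continuous function of the
state $(\delta,u_1,\dots,u_n)$. The scaling \eqref{eq:scaling} adds $\log|c|$ to every $V_j$, and
multiplies drifts by $|c|^{-2}$.

\begin{lem}\label{lem:compare}
Suppose that $\rho>0$. Then $|V-\log\rho|\le n^{-4}$. If $V_j=V$ with $1\le j<n$, then
$\rho\le e^{2n^{-4}}R_j$. If $V_n=V$, then $\rho\le e^{2n^{-4}}S$.
\end{lem}

\begin{proof}
Scale so that $\rho=1$, and write $\eta$ for positive bounds that are exponentially small in $n$.
We have $|\delta|\le q$ and $w_n|u_j|\le Cn$, so $|H-y_n|\le Cn^2q^{n-3}\le\eta$. Hence
$V_n\le\eta$, and $V_n\ge-\eta$ if $R_n=1$. Clearly $V_0\le0$. For $1\le j<n$,
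\[
\log R_j\;\le\;V_j\;=\;\Bigl(1-\frac{2j+4}{n^4}\Bigr)\log R_j
+\frac{\log\bigl(R_j^{2j+4}+R_{j+1}^{2j+4}\bigr)}{n^4}
\;\le\;\frac12\log R_j+\frac{\log2}{n^4}\,.
\]
Since some $R_j$ equals $1$, it follows that $-\eta\le V\le n^{-4}$. If $V_j=V$ with $1\le j<n$,
the same display gives $\log R_j\ge-2n^{-4}\log2-2\eta\ge-2n^{-4}$. If $V_n=V$, then
$S^p\ge e^{-p\eta}-q^p$, which gives the last assertion.
\end{proof}

\subsection{Case of a dominant moment}

\begin{lem}\label{lem:drift}
Under any immersion coupling, $V$ is a local submartingale for as long as $V>V_0$.
\end{lem}

\begin{proof}
Consider a state at which $V>V_0$. The $V_j$ which attain the maximum are $C^2$ near this state, by
Lemma \ref{lem:compare}, and the others are not maximal nearby. By Tanaka's formula, the
differential of a maximum of finitely many continuous semimartingales is the differential of the
first one attaining it, plus an increasing term. It is therefore enough to show that $\Drift V_j\ge0$,
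for every $J$, at any state where $V_j=V$ and $j\ge1$.

Scale so that $R_j=1$ if $j<n$, and so that $S=1$ if $j=n$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:bounds}
|\delta|\;\le\;\sqrt q\,,\qquad |y_k|\;\le\;1+3n^{-3}\quad\text{for }0\le k\le n\,.
\end{equation}

\medskip\noindent\textbf{A: The lower moments, $1\le j<n$}\\
Choose a local holomorphic branch of $F=y_{j+1}\,y_j^{-(j+2)/(j+1)}$. Then
\[
V_j\quad=\quad\tfrac1{j+1}\log|y_j|+n^{-4}\log(1+|F|^2)\,.
\]
At the state in question, the first and second derivatives of this function of $(y_j,y_{j+1})$ are
$O(1)$.

First omit the last two terms of \eqref{eq:y}. Then $y_j$ and $y_{j+1}$ are driven by $\d Z$ alone.
So $\log|y_j|$ has no drift, and $\d F=F'\d Z$, where
\[
|F'|\;=\;(j+2)\,\bigl|c_{j+1}y_j-c_j\,y_{j-1}y_{j+1}/y_j\bigr|
\;\ge\;c_j\bigl(e^{2/n^2}-(1+3n^{-3})^2\bigr)\;\ge\;n^{-2}\,.
\]
The drift of $V_j$ would thus be $2n^{-4}|F'|^2/(1+|F|^2)^2\ge n^{-8}/20$.

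Now restore the omitted terms. They have noise coefficients $O(n^{-10})$ and drifts $O(n^{-9})$,
while the retained noise coefficients are $O(n)$. They therefore change the drift of $V_j$ by
$O(n^{-9})$, and it stays positive.

\medskip\noindent\textbf{B: The top moment, $j=n$}\\
By Lemma \ref{lem:ito}(ii), $\d H=H_1\d Z+H_2\d\tZ+2\beta H_{12}\d t$, where $H_1$, $H_2$, $H_{12}$
are obtained by applying $w_n\Lambda$ to $\partial_Zg$, $\partial_{\tZ}g$,
$\partial_Z\partial_{\tZ}g$. The term $x^n$ of $g$ does not involve $\tZ$. The other two terms,
after at most two differentiations, have coefficients $O(n^3|\delta|^{n-5})$ as polynomials in $x$.
Since $w_n|u_k|=O(n)$ by \eqref{eq:bounds},
\[
H_1\;=\;(n+1)c_ny_{n-1}+O(n^4|\delta|^{n-5})\,,\qquad
|H_2|+|H_{12}|\;=\;O(n^4|\delta|^{n-5})\,.
\]
As $|H|=1$, the volatility of $\log S$ is at most $(|H_1|+|H_2|)/(n+1)\le1.01$, and
\begin{equation}\label{eq:driftS}
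|\Drift\log S|\;=\;\frac2{n+1}
\Bigl|\Re\Bigl[\beta\Bigl(\frac{H_{12}}H-\frac{H_1H_2}{H^2}\Bigr)\Bigr]\Bigr|
\;\le\;C|\beta|\,n^4|\delta|^{n-5}\,.
\end{equation}
If $\delta=0$ then $\Drift V_n=\Drift\log S=0$, because $p>2$. Otherwise put
$\lambda=|\delta|^p/(1+|\delta|^p)$, so that $\frac12|\delta|^p\le\lambda\le\frac12$. Let $\sigma$ be
the volatility of $\log|\delta|-\log S$. It\^o's formula gives
\begin{equation}\label{eq:driftVn}
\Drift V_n\quad=\quad(1-\lambda)\Drift\log S+\lambda\Drift\log|\delta|
+\tfrac p2\lambda(1-\lambda)\sigma^2\,.
\end{equation}
This drift is an affine function of $J$, so we need only check $J\in O(2)$.

If $J$ is a rotation then $\beta=0$. The first two terms of \eqref{eq:driftVn} vanish, and the
third is non-negative.

If $J$ is a reflection, put $s=|\delta|^2\Re(\beta/\delta^2)\in[-1,1]$. By Lemma
\ref{lem:ito}(iii), $\log|\delta|$ has drift $2s/|\delta|^2$ and volatility
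$\sqrt{2(1-s)}/|\delta|$. When $s\ge\frac14$, the last two terms of \eqref{eq:driftVn} sum to at
least $\lambda/(2|\delta|^2)$. When $s<\frac14$, we have
$\sigma\ge\sqrt{3/2}/|\delta|-1.01\ge1/(5|\delta|)$. The two terms then sum to at least
$\lambda(p/100-2)/|\delta|^2$, which is again at least $\lambda/(2|\delta|^2)$ for large $n$. In
both cases \eqref{eq:driftS} yields
\[
\Drift V_n\quad\ge\quad\tfrac14|\delta|^{n/2-2}-Cn^4|\delta|^{n-5}\,.
\]
This is positive for large $n$, since $|\delta|\le\sqrt q<1$.
\end{proof}

\subsection{Case of dominant Brownian separation}

When $V=V_0$, reflection can give $V$ a negative drift. Over a time of order $\eps^2$ this costs
$O(\eps^2)$. We show that in the same time the moments produce a gain of order $\eps$.

\begin{lem}\label{lem:block}
There are absolute constants $\eps,q\in(0,1)$ such that the following holds for all large $n$ and
every immersion coupling. Suppose that $V(0)=V_0(0)>-\infty$, and let
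\[
\tau\quad=\quad\eps^2|\delta(0)|^2\;\wedge\;
\inf\bigl\{s:\ |\delta(s)-\delta(0)|=\tfrac12|\delta(0)|\bigr\}\,.
\]
Then $V\ge V(0)-\log2$ on $[0,\tau]$, and $\Expect{(V(\tau)-V(0))\wedge1}\ge0$.
\end{lem}

\begin{proof}
Take $\eps$ small and $q=e^{-\eps/10}$. By scaling we may assume that $Z(0)=0$ and $\tZ(0)=-1$, so
that $\delta(0)=1$ and $V(0)=\eps/10$. Since $V\ge V_0$, we have $V-V(0)\ge\log|\delta|$ at all
times, which gives the first assertion. Lemma \ref{lem:ito}(iii) gives
\begin{equation}\label{eq:loss}
\Expect{\log|\delta(\tau)|}\quad\ge\quad-8\eps^2\,.
\end{equation}

Put $t=\eps^2$ and $Y=1-\tZ$, so that $Y(0)=2$. Consider the events
\begin{align*}
E_1\quad&=\quad\bigl\{|Y(t/2)|\ge2\ \text{ and }\ |Y(t/2)|\ge|Y(t)|+\eps\bigr\}\,,\\
E_2\quad&=\quad\bigl\{|Z(s)|\le\eps^{2/3}\ \text{ and }\ |\tZ(s)+1|\le\eps^{2/3}
\ \text{ for all }s\le t\bigr\}\,.
\end{align*}
As $\eps\to0$, the pair $\eps^{-1}(|Y(t/2)|-2,\,|Y(t)|-|Y(t/2)|)$ converges in law to a pair of
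independent $N(0,\frac12)$ variables. So $\Prob{E_1}$ tends to a positive constant $4\kappa$. Also
$\Prob{E_2}\to1$, uniformly over couplings. Fix $\eps\le\kappa/64$ so small that
$\frac12\Prob{E_1}-\Prob{E_2^c}\ge\frac32\kappa$ for every coupling, and that
$5\eps^{4/3}\le\eps/4$. On $E_2$ we then have $\tau=t$.

By \eqref{eq:Lambda},
\[
\Lambda_t\bigl((1-z)^n\bigr)\quad=\quad\Lambda_0\bigl((1-z)^n\bigr)
+\int_0^t(1-Z)^n\circ\d\bZ+\int_0^tY^n\circ\d\overline Y\,.
\]
The first integral, stopped when $|Z|$ exceeds $\eps^{2/3}$, has $L^1$ norm $O(n(5/4)^n)$. On
$E_2$ it is therefore at most $(3/2)^n$ in modulus, outside an event whose probability tends to $0$
as $n\to\infty$. Apply Lemma \ref{lem:trace} to the second integral, with
$c=-\Lambda_0((1-z)^n)$. For all large $n$, uniformly in the coupling and in $\Lambda_0$, we obtain
an event $E\subseteq E_1\cap E_2$ with $\Prob{E}\ge\kappa$, on which
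\[
\bigl|\Lambda_t\bigl((1-z)^n\bigr)\bigr|\quad\ge\quad\tfrac12n^{-4}|Y(t/2)|^{n-1}\,.
\]
On the other hand, write $1-z=(1-Z)+(Z-z)$ and use $|u_j|\le n^{11}\rho^{j+1}$. This gives
\[
\bigl|\Lambda_t\bigl((1-z)^n\bigr)\bigr|\quad\le\quad n^{11}\bigl(\rho(t)+|1-Z(t)|\bigr)^{n+1}\,.
\]
Take $(n+1)$th roots, noting that $2\le|Y(t/2)|\le3$ on $E$. For large $n$, on $E$,
\[
\rho(t)+|1-Z(t)|\quad\ge\quad|Y(t/2)|-\tfrac14\eps\quad\ge\quad|Y(t)|+\tfrac34\eps\,.
\]
Now $|\zeta|\le\Re\zeta+(\operatorname{Im}\zeta)^2$ whenever $\Re\zeta\ge\frac12$. Apply this to
$1-Z(t)$ and to $\delta(t)$. On $E_2$ it gives
\[
|Y(t)|-|1-Z(t)|\quad\ge\quad\Re\delta(t)-\eps^{4/3}\quad\ge\quad|\delta(t)|-5\eps^{4/3}\,.
\]
Hence, on $E$, we have $\rho(t)\ge|\delta(t)|+\eps/2\ge e^{\eps/4}|\delta(t)|$. By Lemma
\ref{lem:compare},
\[
V(\tau)-V(0)\quad\ge\quad\log|\delta(\tau)|+\tfrac14\eps-n^{-4}-\tfrac1{10}\eps
\quad\ge\quad\log|\delta(\tau)|+\tfrac18\eps\qquad\text{on }E\,.
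\]
Since $\log\frac32+\frac18\eps<1$, we conclude from \eqref{eq:loss} that
$\Expect{(V(\tau)-V(0))\wedge1}\ge-8\eps^2+\kappa\eps/8\ge0$.
\end{proof}

\section{Impossibility of coupling many monomial Stratonovich integrals}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps$ and $q$ from Lemma \ref{lem:block}, and take $n$ so large that Lemmas
\ref{lem:compare}--\ref{lem:block} hold. Suppose first that $\delta(0)\ne0$, so that $V(0)$ is
finite. Choose $\ell,L>0$ with $-\ell<V(0)<L$.

\medskip\noindent\textbf{A: A bounded submartingale}\\
Put $\tau_0=0$ and
\[
\sigma_m\quad=\quad\inf\bigl\{t\ge\tau_{m-1}:\ V(t)=V_0(t)\ \text{ or }\ V(t)\notin(-\ell,L)\bigr\}\,.
\]
If $\sigma_m<\infty$ and $V(\sigma_m)\in(-\ell,L)$, start the clock of Lemma \ref{lem:block} at
$\sigma_m$ and let $\tau_m$ be the time at which it stops. Call $[\sigma_m,\tau_m]$ a \emph{block}.
Otherwise the procedure \emph{halts}, and all later times in the sequence equal $\sigma_m$.

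On $[\tau_{m-1},\sigma_m]$ the process $V$ is a bounded submartingale, by Lemma \ref{lem:drift}. If
$\sigma_m=\infty$, we interpret $V(\sigma_m)$ as its limit. Across a block, Lemma \ref{lem:block}
applies conditionally on the past at $\sigma_m$. Since $V(\sigma_m)<L$ there, it follows that
\[
M_m\quad=\quad V(\tau_m)\wedge(L+1)
\]
is a submartingale with values in $[-\ell-\log2,\,L+1]$. It is constant once it is at most $-\ell$.
The inequality $\Expect{M_m}\ge V(0)$ therefore gives
\begin{equation}\label{eq:ruin}
\Prob{M_m\le-\ell\text{ for some }m}\quad\le\quad\frac{L+1-V(0)}{L+1+\ell}\,.
\end{equation}

\medskip\noindent\textbf{B: The copies do not meet}\\
Suppose that $\rho$ first vanishes at a finite time $T_0$, and that $V<L$ on $[0,T_0]$. Every block
starts with $|\delta|\ge qe^{-\ell}$. It either lasts for a time at least $(\eps qe^{-\ell})^2$, or
contains a displacement of $\delta$ of at least $\frac12qe^{-\ell}$. By continuity, only finitely
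many blocks start in $[0,T_0]$. Until the procedure halts we have $V\ge-\ell-\log2$, whereas
$V(T_0)=-\infty$. So the procedure halts before $T_0$, necessarily with $V\le-\ell$.

The probability of all this is bounded by \eqref{eq:ruin}. Let $\ell\to\infty$ and then
$L\to\infty$. Since $e^V$ is continuous, we conclude that almost surely $\rho$ never vanishes, and
so the copies never meet.

Finally, let the starting points be distinct but otherwise arbitrary. The differences of the
integrals are constant on any interval on which $W=\tW$. So a meeting must be preceded by a
rational time $r$ at which $\delta(r)\ne0$. Apply the result just proved from each such time $r$,
conditionally on the past.
\end{proof}

\begin{rem}\label{rem:consequences}
The diffusion $\X$ is driven by the polynomial vector fields $\partial_{W_1}$ and
$\partial_{W_2}+\sum W_1^aW_2^b\,\partial_{I_{(a,b)}}$. Their brackets are obtained by
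differentiating the monomials, and form a triangular system spanning the directions
$\partial_{I_{(a,b)}}$. Thus H\"ormander's condition holds, and Theorem \ref{thm:main} also refutes
\cite[Theorem 3]{BK}.

By the shuffle identity, $\X$ can be realized as a linear image of the family of iterated
Stratonovich integrals of $W$ of order at most $n+1$. Start two copies of that family from the
iterated integrals of two smooth paths which leave the origin and end at different points. These
initial conditions are compatible, so the conjecture of \cite{K07} is false as well.
\end{rem}

\begin{rem}\label{rem:gap}
In Phase 1 of the proof of \cite[Theorem 10]{BK}, the discrepancy in $I_{(a,b)}$ is bounded by
means of
\[
\Expect{\int_0^tW_1^{2a}W_2^{2b}\d s}\quad\le\quad C\int_0^ts^{a+b}\d s\,.
\]
This holds when $W(0)=0$, but not uniformly in $W(0)$. The induction hypothesis needs uniformity
along the whole line $W_2=RW_1$ used there, since magnifying a small discrepancy to unit size also
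magnifies $W(0)$. Concretely, removing a unit discrepancy in $I_{(1,0)}$ near a point with $W_1=w$
changes the discrepancy in $I_{(2,0)}$ by about $2w$.
\end{rem}

\section{Couplings that do exist}\label{sec:positive}

\subsection{Case of degree at most two}

It suffices to treat $n=2$. Once $W_2=\tW_2$ has been arranged, we keep these coordinates together,
and use either \emph{synchronous} coupling ($\d\tW_1=\d W_1$) or \emph{reflection}
($\d\tW_1=-\d W_1$). Writing $\Delta I=I-\widetilde I$ and $U=\frac12(W_1+\tW_1)$, put
\[
D=W_1-\tW_1\,,\quad A=\Delta I_{(1,0)}\,,\quad P=\tfrac12\Delta I_{(2,0)}-UA\,,\quad
Q=\Delta I_{(1,1)}-W_2A\,.
\]
It\^o's formula gives
\begin{equation}\label{eq:DAPQ}
\d A\;=\;D\d W_2\,,\qquad \d P\;=\;-A\d U\,,\qquad \d Q\;=\;-A\d W_2-\tfrac12D\d t\,.
\end{equation}
Here $(\d D,\d U)=(0,\d W_1)$ under synchronous coupling, and $(\d D,\d U)=(2\d W_1,0)$ under
reflection. The system does not involve the position of $W$. It is invariant under
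$(D,A,P,Q,t)\mapsto(rD,r^2A,r^3P,r^3Q,r^2t)$, and we must bring it to zero.

Call a family of random variables \emph{tame} if their absolute moments of some positive order are
uniformly bounded. Sums and products of tame families are tame, and so are Brownian hitting times
of bounded levels. Suppose that a process $K$ satisfies $\Expect{\sup_{s\le t}|K(s)|}\le C(1+t)^2$.
Then its value at a tame time $\tau$ is tame, because
\[
\Prob{|K(\tau)|>x}\quad\le\quad\Prob{\tau>t}+C(1+t)^2/x\qquad\text{for every }t\,.
\]
This applies to $\X$, to $\tX$ and to the system \eqref{eq:DAPQ}, from bounded initial values.

We use the following \emph{iteration principle}. Suppose that a cycle, started from size $1$, has
tame duration and ends at a size $r$ with $\Expect{r^\gamma}\le\theta<1$, uniformly over the
starting states. Then repetition of the cycle, rescaled each time, reaches size $0$ at a tame time
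$T$. Indeed, by Jensen's inequality we may decrease $\gamma$ (changing $\theta$) until $\gamma\le2$
and the durations have bounded moments of order $\gamma/2$. Then
$\Expect{T^{\gamma/2}}\le C\sum_m\theta^m$. The sizes tend to $0$, and the paths are continuous at
$T$.

\begin{lem}\label{lem:steer}
If $|D|\le r$ and $|A|\le r^2$, then $(D,A)$ can be steered to any chosen one of $(\pm r,0)$,
$(0,0)$, $(0,r^2)$. The time taken is $r^2$ times a tame variable, and $P$ and $Q$ change by $r^3$
times tame variables.
\end{lem}

\begin{proof}
Scale so that $r=1$. The assertion about $P$ and $Q$ follows from the one about the time. To reach
$(h,0)$ for a fixed $h\ne0$, reflect until $D=h$ and then couple synchronously until $A=0$. This
takes a tame time.

To reach $(0,0)$, first reflect until $D=0$, and then use the cycle of \cite[Lemma 7]{BK}: from
$|A|=1$, go to $(h,0)$ and reflect until $D=0$. By scaling, the new value of $A$ is $h^2$ times a
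tame variable whose law does not depend on $h$. For small $h$ the iteration principle applies, with
size $|A|^{1/2}$. To reach $(0,1)$, do the same with $A-1$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}(i)]
Reflect the second coordinates until they meet, and then steer $(D,A)$ to $(0,0)$. For starting
points in the unit ball, the time taken and the resulting $P$, $Q$ are tame. It remains to find a
contracting cycle for states $(0,0,P,Q)$. Suppose that $|P|,|Q|\le1$, and let $\eta\in(0,1)$ be a
parameter.

\medskip\noindent\textbf{Phase 1:}
Steer $(D,A)$ to $(0,\eta^2)$, and couple synchronously until $P=0$. During the synchronous part
$(P,Q)$ is a multiple of a planar Brownian motion. Apart from the steering errors, $Q$ therefore
becomes $Q+P\mathcal C$, where $\mathcal C$ is a standard Cauchy variable. Let $Q_*$ be the actual
value reached.

\medskip\noindent\textbf{Phase 2:}
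Steer to $(h,0)$, where $h=\eta\sgn Q_*$. Let $B$ denote the increment of $W$ from that time, and
couple synchronously until $|B_2|=(2|Q_*|/\eta)^{1/2}$. By \eqref{eq:DAPQ}, $A=hB_2$ and
$\d Q=-\frac h2\d(B_2^2)$, so $Q$ changes by exactly $-Q_*$. Meanwhile $P$ changes by
$-h\int B_2\d B_1=Q_*\xi$. By scaling, $\xi$ is independent of $Q_*$, and has the law of
$2\int_0^\sigma B_2\d B_1$, where $\sigma$ is the exit time of $B_2$ from $(-1,1)$. Hence
\[
\Expect{\xi^2}\;=\;4\Expect{\int_0^\sigma B_2^2\d s}\;=\;\tfrac46\Expect{B_2(\sigma)^4}
\;=\;\tfrac23\,.
\]

\medskip\noindent\textbf{Phase 3:}
Steer to $(0,0)$, using Lemma \ref{lem:steer} with $r=\eta+(2\eta|Q_*|)^{1/4}$.

\medskip
For fixed $\eta$ the cycle has tame duration. Its final values are
\[
P'\;=\;(Q+P\mathcal C)\,\xi+\eta^{3/4}e_1\,,\qquad Q'\;=\;\eta^{3/4}e_2\,,
\]
where $e_1$ and $e_2$ collect the steering errors and are tame uniformly in $\eta$. Since
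$\Expect{|\mathcal C|^\gamma}=1/\cos(\pi\gamma/2)$, for all small $\gamma>0$ we have
\[
\Expect{|P'|^\gamma+|Q'|^\gamma}\quad\le\quad
\frac{(2/3)^{\gamma/2}}{\cos(\pi\gamma/2)}\bigl(|P|^\gamma+|Q|^\gamma\bigr)+C\eta^{3\gamma/4}\,.
\]
Choose $\gamma$ so small that the fraction is less than $1$, and then choose $\eta$ small. The
iteration principle applies, with size $(|P|^\gamma+|Q|^\gamma)^{1/(3\gamma)}$. The whole coupling
time is therefore tame, and Markov's inequality gives \eqref{eq:tail}. Starting points outside the
unit ball are handled by scaling.
\end{proof}

\subsection{Case of couplings without immersion}

The following argument is standard; compare the remarks on H\"ormander regularity in \cite{K07}. It
uses two published facts. The heat kernel of a sub-Laplacian on a stratified Lie group is a Schwartz
function \cite[Chapter 1]{FS}. Two copies of a Markov process with c\`adl\`ag paths in a Polish
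space have a coupling for which $\Prob{T>t}$ equals, for every $t$, the total variation distance
between their laws at time $t$ \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thm:positive}(ii)]
The vector fields of Remark \ref{rem:consequences} generate a stratified Lie algebra whose dimension
is that of the state space. So $\X$ is Brownian motion on a stratified group, with dilations
$(W,I_{(a,b)})\mapsto(rW,r^{a+b+1}I_{(a,b)})$. Started at $x$, the variable $\X(1)$ has density
$y\mapsto\phi(x^{-1}y)$, where $\phi$ is a Schwartz function and the group operations are
polynomial. This density is a locally Lipschitz function of $x$ with values in $L^1$.

For $t\ge1$, dilation by $t^{-1/2}$ takes time $t$ to time $1$, and takes the unit ball into the
ball of radius $t^{-1/2}$. The total variation distance at time $t$ is thus at most $Ct^{-1/2}$,
and a maximal coupling satisfies \eqref{eq:tail} with $\gamma=1/2$. Starting points outside the unit
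ball are again handled by scaling.
\end{proof}

\section{Conclusion}

The total variation bounds that would follow from \cite[Theorem 10]{BK} are correct, but in high
degree they cannot be obtained from an immersion coupling. In particular, H\"ormander's condition
and nilpotency do not together guarantee a successful immersion coupling, even when there is no
drift and the driving Brownian motion is planar.

If a successful immersion coupling exists from all starting points for some $n$, then by projection
one exists for every smaller $n$. There is therefore a largest such $n$, and it is at least $2$. We
have not tried to make $n_0$ explicit, and our estimates would give a large value. The first
undecided case is $n=3$, which is also the first degree in which the errors in Lemma
\ref{lem:ito}(i) are of second order in $\delta$.

\end{document}
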